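# Optimal Metric Compression for Every $p$, Dimension and Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many bits are needed to store approximations of all distances among $n$ points of $\ell_p^d$, when the distances lie in $[1,\Phi]$. For distortion $1+\epsilon$, Indyk and Wagner proved an upper bound of $O((d+\log n)\log(1/\epsilon)+\log\log\Phi)$ bits per point. We determine the optimal size for all $1\le p\le\infty$ and all $n,d,\epsilon$. It is $\log n+\log\log\Phi$ plus
$$\max_{1\le m\le\min(d,n)} m\log_+\Big(\frac1\epsilon\min\Big\{1,\frac{\log(2n/m)}m\Big\}^{1/\max(2,p)}\Big)$$
bits per point, up to absolute constant factors in the size and in $\epsilon$. For distortion $2\le k\le n$, the optimal size is $M^{\Theta(1/k)}\log n+\log\log\Phi$ bits per point, where $M=\max\{2,\min(2^p,d/\log n,n/\log n)\}$. No constant depends on $p$.

## 1 Introduction

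A set of $n$ points has $\binom n2$ distances, but approximations to them can often be stored in far less space. Indyk and Wagner [IW17] studied how much space is needed when one party sees all the points. For points in $\ell_p^d$ with distances in $[1,\Phi]$, their main theorem gives distortion $1+\epsilon$ with
$$O\big(n(d+\log n)\log(1/\epsilon)+n\log\log\Phi\big)\tag{1}$$
bits, for every $1\le p\le\infty$. The journal version [IW22] obtains $O(\epsilon^{-2}n\log n+n\log\log\Phi)$ bits for $p\le2$, which is tight when $d$ is large and $\epsilon$ is not too small. For general $p$ and $d$ it retains (1).

**Our results.** We replace (1) by a bound that is tight in all of its parameters. Put $q=\max(2,p)$, $d'=\min(d,n)$ and $m^*=\epsilon^{-q}\log(2+\epsilon^qn)$. For fixed finite $p$, the optimal number of bits per point has the order of $\log n+\log\log\Phi$ plus the following term.

| Dimension | Bits per point |
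|---|---|
| $d'\le\log n$ | $d'\log(1/\epsilon)$ |
| $\log n<d'\le m^*$ | $d'\log\big(2+\frac{\log(2n/d')}{\epsilon^qd'}\big)$ |
| $d'>m^*$ | $m^*$ |

For $p=\infty$ the first row applies in every dimension. The table follows from one formula with absolute constants. The formula therefore also covers $p$ growing with $n$, and describes the whole passage from Euclidean metrics to general metrics.

We then treat large distortion $k$. Here the cost per point is $M^{\Theta(1/k)}\log n+\log\log\Phi$, with $M$ as in the abstract. This interpolates between sketches of size $O(n\log n)$ and distance oracles of size $n^{1+\Theta(1/k)}$. The constant in the exponent is not determined.

**Related Work.** Alon and Klartag [AK17] studied Euclidean sketches with *additive* error in every dimension. The shape of our table for $p=2$ is theirs, and Jain [Jai26] completed its last row in that model. Our lower bounds follow the counting approach of [AK17, IW17], in which fixed anchor points identify the remaining points.

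For fixed $2<p<\infty$ and fixed $\epsilon$, the dimension reduction of [Ope26] combined with (1) gives $n^{1+o(1)}+O(n\log\log\Phi)$ bits. Spanners and distance labels of larger stretch for such $p$ appear in [KP25]. Thorup and Zwick [TZ05] give the trade-off for general metrics.

Two of our exponents have appeared in other models. The factor $\epsilon^{-p}$ is necessary for one-round distributed moment estimation [EKM+24]. The factor $2^{O(p/k)}$ suffices for average-distortion sketches [BBM+24].

**Our techniques.** We replace the clustering tree of [IW17] by a hierarchy in the style of the Thorup–Zwick emulator [TZ06], whose levels are density nets [CDG06]. Every difference of two points becomes a sum of stored edge vectors. The edges on level $j$ may be $C^j$ times too long, but they are exponentially few, so we can store them more precisely.

In low dimension we round the edge vectors, and remove the rounding bias by the randomized telescoping of Rhee and Glynn [RG15]. In high dimension we sample coordinates by a Poisson process, a variant of max-stable sampling [And17]. We hash their indices to short names and use a multilevel estimator, in the spirit of [Gil08]. This loses a factor $(p-2)^{-2}$ as $p\downarrow2$, which we recover by first subtracting a sum of Hilbert space inner products. Our estimators may fail on a few pairs, and the summary algorithm records these failures.

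## 2 Preliminaries and Formal Statements

Let $\mathcal D_p(n,d,\Phi)$ be the family of metrics $D(x,y)=\|f(x)-f(y)\|$ on $X=\{1,\dots,n\}$ with all nonzero distances in $[1,\Phi]$. Here $f:X\to\mathbb R^d$, and $\|\cdot\|$ is the $\ell_p$ norm. We assume $n,\Phi\ge4$.

A sketch has *distortion $k$* if a fixed estimation algorithm, given the sketch and any $x,y$, returns a value in $[D(x,y),kD(x,y)]$. Let $b_k$ be the least $b$ such that every metric in $\mathcal D_p(n,d,\Phi)$ has a $b$-bit sketch of distortion $k$.

Logarithms are in base 2, $\log_+=\max(\log,0)$, and $C$ denotes absolute constants. With $q=\max(2,p)$, put
$$L_m=\log\frac{2n}m,\qquad \theta_m=\min\Big\{1,\frac{L_m}m\Big\}^{1/q},\qquad \psi(\epsilon)=\max_{1\le m\le\min(d,n)}m\log_+\frac{\theta_m}\epsilon ,$$
and $H=n\log n+n\log\log\Phi$. For $p=\infty$ we have $\theta_m=1$.

**Theorem 2.1.** *There is an absolute constant $C$ such that for all $1\le p\le\infty$, all $n,d,\Phi$ and all $0<\epsilon\le1$,*
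$$b_{1+\epsilon}\le C\big(n\psi(\epsilon/C)+H\big).$$
*If $\Phi\ge Cn^{1/d}$, then also $b_{1+\epsilon}\ge C^{-1}\big(n\psi(C\epsilon)+H\big)$.*

The condition on $\Phi$ is nearly vacuous: by a volume argument, the family is empty unless $\Phi\ge(n^{1/d}-1)/2$.

For fixed $p$ and $\epsilon$ below an absolute constant, both bounds have the order given in the table. Indeed, $\theta_m^q$ equals 1 for $m\le\frac12\log n$. Beyond $\log 2n$ it decays at a rate between $m^{-1}$ and $m^{-3}$, and it has order $\epsilon^q$ at $m=m^*$ when $m^*\le n$. So the maximum is attained, up to a constant factor, at some $m$ of order $\min(d',m^*)$.

**Theorem 2.2 (large distortion).** *Let $M=\max\{2,\min(2^p,d/\log n,n/\log n)\}$. There is an absolute constant $C$ such that for all $1\le p\le\infty$ and $2\le k\le n$,*
$$b_k\le C\big(nM^{C/k}\log n+n\log\log\Phi\big).$$
*If $\Phi\ge Ckn^{1/d}$, then also $b_k\ge C^{-1}\big(nM^{1/(Ck)}\log n+n\log\log\Phi\big)$.*

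Both theorems concern sketch size. We do not analyze running times.

**Conventions.** For the upper bound in Theorem 2.1, it suffices to find estimates within a factor $e^{\pm O(\epsilon)}$ for $\epsilon$ below an absolute constant. For a random variable $Y$, write $\|Y\|_{(L)}=(\mathbb E|Y|^L)^{1/L}$. By Hoeffding's inequality, independent centered variables with $|Y_i|\le a_i$ satisfy
$$\Big\|\sum Y_i\Big\|_{(L)}\le C\Big(L\sum a_i^2\Big)^{1/2}.$$

Let $[t]_h$ be $t$ rounded toward zero to a multiple of $h$. Note that $[t]_h$ determines $[t]_{2h}$. For a vector $v\neq0$, let $\ell(v)$ be the largest power of two not exceeding $\|v\|$.

An integer $t$ is stored in $O(\log(2+|t|))$ bits. A multiset of $N$ elements from a universe of size $U$ is stored in $O(1+N\log(2+U/N))$ bits. This bound is concave and increasing in $N$, so it can be applied to expectations.

## 3 The Skeleton

### 3.1 Building the Skeleton

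Fix an integer $K\ge2$ and let $X_0=X$. If $|X_j|<K$, *link* all pairs in $X_j$ and stop. Otherwise:

- For $x\in X_j$, let $N(x)$ consist of the $K$ points of $X_j$ nearest to $x$, including $x$. Let $r(x)$ be the largest distance from $x$ to $N(x)$. Link $x$ to the other points of $N(x)$.
- Scan $X_j$ in nondecreasing order of $r$. If $N(x)$ is disjoint from $N(x')$ for every $x'$ already in $X_{j+1}$, add $x$ to $X_{j+1}$ and make it its own *parent*. Otherwise let the parent of $x$ be some such $x'$ with $N(x')\cap N(x)\ne\emptyset$.

Then $|X_{j+1}|\le|X_j|/K$, and every $x$ is within $2r(x)$ of its parent. The *edges of level $j$* are these links and parent pairs. There are at most $nK^{1-j}$ of them. The *vector* of an edge is the difference of its endpoints.

For $x\in X$, let $x_0=x$, and let $x_{j+1}$ be the parent of $x_j$. Given $x\ne y$, let $J$ be the first level at which $x_J,y_J$ are equal or linked. Put $w_j=f(x_j)-f(y_j)$.

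**Lemma 3.1.** *For $j<J$ we have $w_j=w_{j+1}+a_j+b_j$, where $a_j,b_j$ are signed edge vectors of level $j$ or zero, and $\|a_j\|,\|b_j\|\le2\|w_j\|$. In particular $\|w_j\|\le5^jD(x,y)$.*

*Proof.* Since $x_j,y_j$ are not linked, $r(x_j),r(y_j)\le\|w_j\|$. ∎

We call these edges, together with the final link, the *route* of the pair.

### 3.2 Scales

Every distance is at least, and at most $n$ times, the length of some edge of a minimum spanning tree. We store the $n-1$ tree lengths rounded to powers of two, using $O(H)$ bits. After that, any distance can be stored to relative precision $n^{-O(1)}$ in $O(\log n)$ bits. In particular, the skeleton and the numbers $\ell(v)$ for all its edges take $O(Kn\log n+H)$ bits.

### 3.3 Patching

**Lemma 3.2.** *Let $m\le n$ and $L=2L_m$. Suppose that random estimates $\hat D$ satisfy $\|\ln(\hat D/D)\|_{(L)}\le\gamma$ for each pair. Let $N_{xy}$ be $\ln(D/\hat D)/(2\gamma)$ rounded toward zero. Then $\mathbb E\sum|N_{xy}|\le m^2$. If the estimates are determined by a random string of expected length $b$, then there is a sketch of $O(b+nm)$ bits with distortion $e^{4\gamma}$.*

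*Proof.* We have $|N_{xy}|\le(|\ln(\hat D/D)|/2\gamma)^L$, so $\mathbb E|N_{xy}|\le2^{-L}=(m/2n)^2$. Stored as a multiset of signed pairs, these integers take $O(m^2\log(2+n^2/m^2))=O(nm)$ bits in expectation. Append them to the string, and choose an outcome of minimum total length. Return $\hat De^{2\gamma(N_{xy}+1)}$. ∎

## 4 Low Dimension

**Proposition 4.1.** *For $d\le n$ and $0<\epsilon\le1$, we have $b_{1+\epsilon}=O(nd\log(2+\theta_d/\epsilon)+H)$.*

### 4.1 Summary Algorithm

Build the skeleton with $K=2$, and put $\delta=\min(1/16,\epsilon/\theta_d)$. Draw and store independent integers $S_1,\dots,S_d\ge0$ with $\Pr[S_i\ge s]=2^{-s/2}$.

For each edge vector $v$ of level $j$, let $h(v)=\delta\,\ell(v)10^{-j}d^{-1/p}$. Store $[v_i]_{2^{-S_i}h(v)}$ for every $i$.

The average of $|v_i|/h(v)$ over $i$ is at most $2\cdot10^j/\delta$. By concavity, the edge costs $O(d(j+\log(1/\delta)))$ bits in expectation. Summing over levels gives $O(nd\log(1/\delta)+H)$ bits.

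### 4.2 Estimation Algorithm

Fix a pair and let $w=f(x)-f(y)$. For the analysis, normalize $\|w\|=1$. Let $w^{(s)}$ be the sum of the vectors $[v]_{2^{-s}h(v)}$ along the route. We know $w_i^{(s)}$ for $s\le S_i$. By Lemma 3.1,
$$|w^{(s)}_i-w_i|\le2^{-s}h,\qquad\text{where } h=8\delta d^{-1/p}.$$
So $R=\|w^{(0)}\|$ lies in $[1-8\delta,1+8\delta]$. If $\theta_d=1$, we return $R$ and are done.

Otherwise $p<\infty$ and $\theta_d^q=L_d/d$. Let $r=\infty$ if $p\le2$, and $r=RL_d^{-1/p}/64$ if $p>2$. In both cases $h/r\le1024\epsilon$, which we may assume is at most $1/2$. With $g(t)=\min(|t|,r)^p$, compute
$$Y_i=g(w_i^{(0)})+\sum_{s=1}^{S_i}2^{s/2}\big(g(w_i^{(s)})-g(w_i^{(s-1)})\big),\qquad Y=\sum_iY_i+\sum_i\big(|w_i^{(0)}|^p-r^p\big)_+ .$$
Let $\hat D$ be $(Y_+)^{1/p}$ clipped to $[R/2,2R]$. This interval contains 1, and $\ln\hat D$ is a $(4^p/p)$-Lipschitz function of $Y$.

**Bias.** By telescoping, $\mathbb EY_i=g(w_i)$. Consider $g(w_i)+(|w_i^{(0)}|^p-r^p)_+$. It equals $|w_i|^p$ if $|w_i|\le r-h$. Otherwise it lies between $(|w_i|-h)^p$ and $(|w_i|+h)^p$. Hence $(\mathbb EY)^{1/p}=1\pm O(\epsilon)$.

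**Fluctuation.** On $[w_i-h,w_i+h]$, the function $g$ has Lipschitz constant at most $\Lambda_i=p\min(|w_i|+h,r)^{p-1}$. Thus $|Y_i-g(w_i)|\le9\Lambda_ih$. Put $\sigma^2=\sum(9\Lambda_ih)^2$, and note that $\sum(|w_i|+h)^p\le2^p$.

- If $p\le2$, Hölder's inequality gives $\sigma^2\le Ch^2d^{2/p-1}=O(\delta^2/d)=O(\epsilon^2/L_d)$.
- If $p>2$, then $\sigma^2\le81p^22^ph^2r^{p-2}$. Since $r^p\le32^{-p}/L_d$, this is $O(p^216^{-p}\epsilon^2/L_d)$.

In both cases Hoeffding's inequality gives $\|\ln\hat D\|_{(2L_d)}=O(\epsilon)$. Lemma 3.2 with $m=d$ proves Proposition 4.1. ∎

## 5 High Dimension

**Proposition 5.1.** *There is an absolute constant $A\geq 2$ such that if $m\le n$ and $A\theta_m\le\epsilon\le1$, then $b_{1+\epsilon}=O(nm+H)$ in every dimension.*

Throughout this section $L=2L_m$. The hypothesis forces $p<\infty$ and $\theta_m^q=L_m/m$.

### 5.1 The Case $p\le2$

By Schoenberg's theorem [Sch38], $D^{p/2}$ is a Euclidean metric. Map it to $\mathbb R^m$ by a normalized Gaussian matrix, and let $\hat D$ be the resulting metric. The standard bound $\Pr[|\ln(\chi_m^2/m)|>t]\le2e^{-cm\min(t,t^2)}$ gives $\|\ln(\hat D/D^{p/2})\|_{(L)}=O(\theta_m)$.

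Fix an outcome for which the integers of Lemma 3.2 satisfy $\sum|N_{xy}|\le m^2$, and store them. The distances of $\hat D$ then lie in $[e^{-O(n^2)},e^{O(n^2)}\Phi]$. After rescaling by a power of two, Proposition 4.1 stores $\hat D$ with distortion $1+\theta_m$ in $O(nm+H)$ bits. Together these determine $D$ up to a factor $e^{O(\theta_m)}$.

### 5.2 Basic and Deep Vectors

From now on $p=2+\eta>2$. We may assume that $\epsilon$ is a power of two below a small absolute constant, and that $(A_0/\epsilon)^pL_m\le m$ for a large absolute constant $A_0$. We aim for error $O(\epsilon)$.

Build the skeleton with $K=\lceil\epsilon^{-p/2}\rceil$. Then $K\ge1/\epsilon$, and every factor $C^p$ below is at most $K$. Also $K\log n=O(m)$, because $K\le2\sqrt{m/L_m}$ and $\log n\le\log m+L_m$. So we can store the skeleton, and the lengths of all links of level 0 to relative precision $\epsilon$. This handles the pairs with $J=0$.

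Let $j_0=210$. For any other pair, put $e=\min(J,j_0)$ and write
$$f(x)-f(y)=v_1+v_2+v_3,\qquad v_1=f(x)-f(x_e),\quad v_2=f(y_e)-f(y),\quad v_3=w_e .$$
All three norms are at most $5^{j_0}D(x,y)$.

Call a nonzero vector *basic* if, up to sign, it is $f(x)-f(x_e)$ with $e\le j_0$, or a link vector of level $1,\dots,j_0-1$. There are $O(n)$ basic vectors, and we store their norms to relative precision $\epsilon^2$. Call the nonzero vectors $w_{j_0}$ *deep*. Each $v_t$ is zero or basic, except that $v_3$ may be deep.

### 5.3 Lists

Let $\Omega=\{1,\dots,d\}\times(0,\infty)$, and let $\mu$ be counting measure times $pr^{p-1}dr$. For $v\in\mathbb R^d$ put $v^\sharp(i,r)=v_i/r$. Then
$$\mu\{|v^\sharp|\ge t\}=\frac{\|v\|^p}{t^p},\qquad\int_{|v^\sharp|\ge t}|v^\sharp|\,d\mu\le\frac{2\|v\|^p}{t^{p-1}}.\tag{2}$$

A *sample* of intensity $\lambda$ is a Poisson process $\mathcal P$ with intensity $\lambda\mu$, whose points carry independent infinite strings of random bits. The first $\beta$ bits form the *$\beta$-name* of a point. For a function $F$, the sum $\lambda^{-1}\sum_{\omega\in\mathcal P}F(\omega)$ has mean $\int F\,d\mu$ and variance $\lambda^{-1}\int F^2d\mu$.

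The *$\beta$-list* of $F$ is the multiset of pairs ($\beta$-name of $\omega$, $F(\omega)$), over all $\omega\in\mathcal P$ with $F(\omega)\neq0$.

**Lemma 5.2.** *For each basic or deep $v$ and each power of two $R\ge\|v\|$, there is a nonrandom function $v^R:\Omega\to\mathbb Z$ with*
$$|v^R-v^\sharp/R|\le2,\qquad|v^R|\le2|v^\sharp|/R,\qquad v^{2R}(i,r)=v^R(i,2r).\tag{3}$$
*Given a sample of intensity $\lambda$, with $1\le\lambda,2^\beta\le K^{200}$, the following hold.*

*(i) For a basic $v$, a string of expected length $O(2^p\lambda\log(2+2^\beta/\lambda))$ determines the $\beta$-lists of all $v^R$.*

*(ii) A single string of expected length $O(n/K^3)$ yields, for each deep $v$ and each $R$, the $\beta$-list of $v^R$ with probability at least $1-K^{-3}$.*

*Proof.* For basic $v$, let $v^R=[v^\sharp]_R/R$, and store the list of $[v^\sharp]_{\ell(v)}$. By (2), it has at most $2^p\lambda$ entries in expectation, and its values cost $O(2^p\lambda)$ bits. This proves (i).

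For deep $v$, renumber the levels so that $j_0$ becomes 0. Then $v=w_0$, $\|w_j\|\le5^jR$, and $\|a_j\|,\|b_j\|\le2\cdot5^jR$. Put $h_j=8^{-j-1}R$ and define
$$W_J=[w_J^\sharp]_{h_J},\qquad W_j=[W_{j+1}]_{h_j}+[a_j^\sharp]_{h_j}+[b_j^\sharp]_{h_j},\qquad v^R=[W_0]_R/R .$$
By downward induction, $|W_j-w_j^\sharp|\le4h_j$. The case $j=0$ gives the two inequalities in (3). The identity in (3) holds because the construction commutes with dilation.

If $[W_{j+1}]_{h_j}\ne0$, then $|w_{j+1}^\sharp|\ge h_j/2$. So by (2), each of the three summands of $W_j$ has support of measure at most $128^{p(j+1)}\le K^{(j+1)/2}$.

For each edge vector $u$ of level $j$, store the $\beta_j$-list of $[u^\sharp]_{h}$, where $h=64^{-j-1}\ell(u)$ and $\beta_j=\lceil(410+2j)\log K\rceil$. Its support obeys the same measure bound. Whenever $u$ is on the route we have $h\le h_j$, so this list determines the list of $[u^\sharp]_{h_j}$. The renumbered level $j$ has at most $nK^{-209-j}$ edges. Hence the expected size is
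$$\sum_jnK^{-209-j}\cdot O\big(\lambda K^{(j+1)/2}\beta_j\big)=O(n/K^3).$$

To pass from the list of $W_{j+1}$ to that of $W_j$, round its values, discard zeros, and shorten its names to $\beta_j$ bits. Then merge it with the two edge lists, adding values that have equal names. This is correct unless two sample points in the three supports share a $\beta_j$-name. The probability of that is at most $\frac12(3\lambda K^{(j+1)/2})^22^{-\beta_j}\le5K^{-9-j}$. Summing over $j$ proves (ii). ∎

**Lemma 5.3.** *The norms of all deep vectors can be stored up to a factor $1\pm O(\epsilon)$ in $O(n\log n)$ bits.*

*Proof.* Take $\lambda=K^8$. For $R\ge\|v\|$, let $Y=\epsilon^{-p}\lambda^{-1}\#\{\omega\in\mathcal P:|v^R(\omega)|\ge1/\epsilon\}$. By (2) and (3), $(\mathbb EY)^{1/p}=\|v\|/R\pm3\epsilon$, and $\operatorname{Var}Y\le2^p\epsilon^{3p}$. So with probability at least $0.9$ we recover $Y$ and $|Y-\mathbb EY|\le\epsilon^p$. In that case $Y^{1/p}=\|v\|/R\pm4\epsilon$.

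The scales along the route provide an initial $R$ between $\|v\|$ and $n^{O(1)}\|v\|$. Thus only $O(n^2\log n)$ choices of $(v,R)$ matter. Take medians over $O(\log n)$ samples, and fix an outcome of size $O(n\log n)$ that is correct for all these choices.

Now halve $R$ as long as the estimate of $\|v\|/R$ is below $1/3$. This preserves $R\ge\|v\|$ and stops with $\|v\|/R\ge1/4$. ∎

For each pair we can therefore compute a power of two $R$ with $\max_t\|v_t\|\le R\le4\max_t\|v_t\|$. It satisfies $R/C\le D(x,y)\le3R$. Put
$$V=(v_1^R,v_2^R,v_3^R),\qquad Z=\max_t|v_t^\sharp|/R,$$
where $0^R=0$. By (2), $\mu\{Z\ge u\}\le3u^{-p}$.

### 5.4 Combining Three Lists

**Lemma 5.4.** *Let $G:\mathbb R^3\to[-1,1]$ be 1-Lipschitz in each variable and vanish on $[-\frac13,\frac13]^3$. Let $0\le S\le\log(1/\epsilon)$ be an integer and $B$ an absolute constant. A random string of expected length $C^p\lceil1/\eta\rceil^22^{Sp}nL$ gives, for each pair, an estimate $Y$ with*
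$$\|Y-I_S\|_{(L)}\le B^{-p}2^{-S},\qquad\text{where } I_s=2^{sp}\int G(2^{-s}V)\,d\mu .$$

*Proof.* Let $V'=2(v_1^{2R},v_2^{2R},v_3^{2R})$. By (3), $\|V-V'\|_\infty\le6$, and both $\|V\|_\infty$ and $\|V'\|_\infty$ are at most $2Z$. Both are integer-valued, so they vanish where $Z<1/2$. By (2), each of their sup norms has integral at most $6\cdot2^p$.

Put $\Gamma_0=G(V)$ and $\Gamma_s=2^{sp}\big(G(2^{-s}V)-G(2^{-s}V')\big)$ for $s\ge1$. The identity in (3) gives $\int\Gamma_s\,d\mu=I_s-I_{s-1}$. Hence
$$I_S=\sum_{s=0}^S\int\Gamma_s\,d\mu,\qquad|\Gamma_s|\le18\cdot2^{s(p-1)}\,\mathbf 1[Z\ge2^s/6].\tag{4}$$

**Blocks.** Let $g=\min(\lceil1/\eta\rceil,S+1)$. Block $i\ge0$ consists of those $s\in\{0,\dots,S\}$ with $ig\le S-s<(i+1)g$. For each nonempty block take an independent sample, with
$$\lambda_i=B_1^{2p}g\,2^{Sp-i/2},\qquad\beta_i=\big\lceil\log(\lambda_iB_1^p4^{(i+1)g})\big\rceil .$$
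Here $B_1$ is a large constant depending on $B$. Since $(i+1)g\le2S+1$, Lemma 5.2 applies. Store all the strings it provides. Their total expected length is
$$n\sum_iC^p\lambda_i(i+1)g\le C^pg^22^{Sp}n.$$

**Variance.** Suppose first that we could evaluate $\lambda_i^{-1}\sum_{\omega\in\mathcal P_i}\sum_{s\in\text{block }i}\Gamma_s(\omega)$. The bounds in (4) grow geometrically in $s$, so the inner sum is at most twice the largest of them. The variance is therefore at most
$$\frac{C6^p}{\lambda_i}\sum_{s\in\text{block }i}2^{s\eta}\le\frac{C6^pg\,2^{S\eta-i}}{\lambda_i}=C6^pB_1^{-2p}2^{-2S-i/2}.$$
We used that either $g\eta\ge1$, or $i=0$ is the only block.

**Collisions.** We know only the lists. For each name, keep from each of the three lists of $V$ an entry of largest absolute value, or zero if there is none. Call the resulting triple $\tilde V$. We replace the sum of $G(2^{-s}V)$ over sample points by the sum of $G(2^{-s}\tilde V)$ over names. We do the same for $V'$.

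Fix a name, and let $\omega$ maximize $\|V(\omega)\|_\infty$ among the points with that name. The contributions of this name to both sums vanish unless $Z(\omega)\ge2^s/6$. Each coordinate of $\tilde V$ differs from that of $V(\omega)$ by at most $2\max\|V(\omega')\|_\infty$, where $\omega'$ ranges over the other points with that name. Also $|G(t)|\le3\|t\|_\infty$. So the two contributions differ by at most $9\cdot2^{-s}\sum_{\omega'}\|V(\omega')\|_\infty$.

After multiplying by $2^{sp}/\lambda_i$, the expected error is at most
$$9\cdot2^{sp-s}\lambda_i2^{-\beta_i}\,\mu\{Z\ge2^s/6\}\int\|V\|_\infty\,d\mu\le C12^pB_1^{-p}4^{-(i+1)g}2^{-s}.$$
The same holds for $V'$. Over block $i$ these errors sum to at most $C12^pB_1^{-p}2^{-(i+1)g}2^{-S}$.

**Conclusion.** Add the estimates of all blocks, and clip the sum to $[-3\cdot6^p,3\cdot6^p]$, an interval containing $I_S$. The deep lists fail with probability at most $2(S+1)K^{-3}$, which contributes at most $B_1^{-p}\epsilon$ to the expected error. For $B_1$ large, the expected error is thus at most $\gamma=B^{-p}2^{-S}/8$.

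Let $Y$ be the median of $4\lceil L\rceil+1$ independent copies. By Markov's inequality and a union bound over halves of the copies, $\Pr[|Y-I_S|>4u\gamma]\le u^{-2L}$ for $u\ge1$. Therefore $\|Y-I_S\|_{(L)}\le8\gamma$. ∎

### 5.5 The Case $p\ge3$

Apply Lemma 5.4 with $2^{-S}=\epsilon$ and $G(t)=\min\{1,(|t_1+t_2+t_3|-1)_+\}$. The cost is $C^p\epsilon^{-p}nL=O(nm)$.

Write $G(t)=\int_1^2\mathbf 1[|t_1+t_2+t_3|>u]\,du$, and let $c_p=\int_1^2u^{-p}du\ge2^{-p}$. By (2) and (3),
$$\frac{D(x,y)}{1+6\epsilon}\le R\,(I_S/c_p)^{1/p}\le\frac{D(x,y)}{1-6\epsilon}.$$
Let $\hat D$ be $R(Y_+/c_p)^{1/p}$ clipped to $[R/C,3R]$. Then $\ln\hat D$ is a $(2C)^p$-Lipschitz function of $Y$. Taking $B=2C$ gives $\|\ln(\hat D/D)\|_{(L)}=O(\epsilon)$, and Lemma 3.2 finishes this case.

### 5.6 The Case $2<p<3$

The same argument works here but loses a factor $\eta^{-2}$. To avoid the loss, define
$$Q(a,b)=\sum_ia_ib_i\max(|a_i|,|b_i|)^\eta,\qquad T(t)=|t_1+t_2+t_3|^p-\sum_{j,j'=1}^3t_jt_{j'}\max(|t_j|,|t_{j'}|)^\eta .$$
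Then
$$D(x,y)^p=\sum_{j,j'}Q(v_j,v_{j'})+\sum_iT(v_{1i},v_{2i},v_{3i}).$$
We estimate each term with an error whose $L$-th moment norm is $O(\epsilon R^p)$, using $O(nm+H)$ bits. Clipping and Lemma 3.2 then apply as before. The terms $Q(v_j,v_j)=\|v_j\|^p$ are already known.

**The remainder.** The function $T$ is $p$-homogeneous, and vanishes identically when $\eta=0$. Since $u|u^\eta-1|\le C\eta$ for $0\le u\le9$, differentiating shows that $T$ is $C\eta$-Lipschitz on $[-3,3]^3$. If $\eta\le\epsilon$, we can therefore ignore $\sum_iT$.

Otherwise let $S=\lceil\log(\eta/\epsilon)\rceil$, and let $\chi(u)=(1-|u-2|)_+$. For a small absolute constant $c$, the function $G(t)=c\eta^{-1}T(t)\chi(\|t\|_\infty)$ satisfies the hypotheses of Lemma 5.4.

Replacing $V$ by $(v_1^\sharp,v_2^\sharp,v_3^\sharp)/R$ changes $I_S$ by at most $6\cdot2^{S(p-1)}\mu\{Z\ge2^S/6\}=O(2^{-S})$. By homogeneity, the resulting integral equals
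$$\frac{cp}{\eta R^p}\int\chi(u)\frac{du}u\;\sum_iT(v_{1i},v_{2i},v_{3i}).$$
So Lemma 5.4 estimates $\sum_iT$ to within $O(\eta2^{-S}R^p)=O(\epsilon R^p)$. Its cost is $O(\eta^{-2}(\eta/\epsilon)^pnL)=O(nm)$.

**Reducing $Q$ to inner products.** Let $\varphi_0(t)=t\,\mathbf 1[\epsilon\le|t|<1]$ and $\varphi_1(t)=t\,\mathbf 1[1\le|t|<1/\epsilon]$. Put $c_0=\eta/(p(1-\epsilon^\eta))$, which is at most 1. For any $\rho>0$, define
$$F_e(a)=\sqrt{c_0\rho^p}\,\varphi_e(a^\sharp/\rho)\in L_2(\mu),\qquad e\in\{0,1\}.$$
By dilation, inner products of these functions do not depend on $\rho$. Direct integration gives $\|F_1(a)\|_2^2=\|a\|^p$, $\|F_0(a)\|_2^2=\epsilon^{-\eta}\|a\|^p$, and
$$Q(a,b)=c_0\int a^\sharp b^\sharp\,\mathbf 1\big[1\le\max(|a^\sharp|,|b^\sharp|)<1/\epsilon\big]\,d\mu .$$
Discard the region where $\min(|a^\sharp|,|b^\sharp|)<\epsilon$. By (2), whenever $\|a\|,\|b\|\le R$,
$$Q(a,b)=\langle F_1(a),F_1(b)\rangle+\langle F_1(a),F_0(b)\rangle+\langle F_0(a),F_1(b)\rangle\pm4\epsilon R^p.\tag{5}$$
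In each term the product of the two norms is at most $\epsilon^{-\eta/2}R^p$. So it suffices to know the inner products of the normalized vectors to within $O(\epsilon^{p/2})$.

**Two basic vectors.** Take $\rho=1$. There are $O(n)$ normalized functions $g_i$ of the form $F_e(a)/\|F_e(a)\|_2$ with $a$ basic. Append to each its own new unit coordinate. The resulting points have squared distances $4-2\langle g_i,g_j\rangle\in[2,6]$. Section 5.1 stores these to accuracy $O(\sqrt{L_m/m})=O(\epsilon^{p/2})$ in $O(nm+n\log n)$ bits.

**A deep vector and a basic vector.** Let $z=v_3$ be deep and let $u=f(x)-f(x_{j_0})$. The other endpoint is symmetric. If $\ell(u)<\epsilon R$, then $|Q(z,u)|=O(\epsilon R^p)$ by Hölder's inequality. Otherwise, normalize $\ell(u)=1$, so that $1\le R\le1/\epsilon$, and take $\rho=\epsilon^{-10}$.

Fix a term $\langle F,U\rangle$ of (5), where $F=F_e(z)$ and $U=F_{e'}(u)$. Define $\tilde F$ as $F$, but with $Rz^R$ in place of $z^\sharp$. This changes the argument of $\varphi_e$ by at most $2\epsilon^9$. We bound $\|\tilde F-F\|_2^2$ using (2).

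- The region where both arguments lie in the support of $\varphi_e$ contributes $O(\epsilon^{15}R^p)$.
- Where exactly one does, $|z^\sharp|/\rho$ is within a factor $1\pm2\epsilon^8$ of an endpoint $t\in\{\epsilon,1,1/\epsilon\}$. This contributes $O(\epsilon^8t^{-\eta}R^p)=O(\epsilon^7R^p)$.

Hence $\langle\tilde F,U\rangle=\langle F,U\rangle\pm O(\epsilon R^p)$.

Both $\tilde F$ and $U$ are bounded by $\epsilon^{-16}$, and their supports have measure at most 1. Take a sample with $\lambda=\epsilon^{-70}$ and $2^\beta=\epsilon^{-150}$. Define $\hat F,\hat U\in\mathbb R^{2^\beta}$ by adding the sampled values of $\lambda^{-1/2}\tilde F$ and $\lambda^{-1/2}U$ under each name. The estimation algorithm computes $\hat F$ using Lemma 5.2(ii). The vector $\hat U$ does not depend on $y$.

With probability $1-O(\epsilon^3)$, the list is recovered and no names in the two supports collide. By Chebyshev's inequality, with the same probability, $\langle\hat F,\hat U\rangle$, $\|\hat F\|_2^2$ and $\|\hat U\|_2^2$ are within $\epsilon$ of $\langle\tilde F,U\rangle$, $\|\tilde F\|_2^2$ and $\|U\|_2^2$. On this event
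$$\|\hat F\|_2\le\alpha:=2\epsilon^{-\eta(1-e)/2}R^{p/2},\qquad\|\hat U\|_2\le\alpha':=4\epsilon^{-\eta(1-e')/2}.$$
Replace either vector by zero if it violates its bound. Since $\alpha\alpha'\le8\epsilon^{-\eta/2}R^p$, we get $\mathbb E\langle\hat F,\hat U\rangle=\langle F,U\rangle\pm O(\epsilon R^p)$.

Now concatenate $N=\lceil L\epsilon^{-3}\rceil$ independent copies, each scaled by $N^{-1/2}$. The norm bounds persist. By Hoeffding's inequality, $\|\langle\hat F,\hat U\rangle-\langle F,U\rangle\|_{(L)}=O(\epsilon R^p)$. The deep lists cost $O(Nn/K^3)=O(nL)$ bits.

It remains to convey $\hat U$. For a fixed $x$, the estimation algorithm knows at most $n$ vectors $P_y=\hat F/\alpha$ in the unit ball. It needs their inner products with $P=\hat U/\alpha'$ to within $\delta=\epsilon^{p/2}$. We use the perceptron argument [Nov62].

Start from $P'=0$. While $|\langle P_y,P-P'\rangle|>\delta$ for some $y$, add $\delta P_y$ to $P'$ with the sign of that inner product. Each step decreases $\|P-P'\|_2^2$ by at least $\delta^2$. So $P'$ is described by a multiset of at most $\epsilon^{-p}\le m/L_m$ signed indices, which takes $O(m)$ bits. This completes the proof of Proposition 5.1. ∎

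### 5.7 Proof of the Upper Bound in Theorem 2.1

Let $m\le\min(d,n)$ be the largest integer with $A\theta_m\ge\epsilon$. It exists because $\theta_1=1$. Then
$$\psi(\epsilon/2A)\ge m\log(2A\theta_m/\epsilon)\ge m,$$
so it suffices to use $O(nm\log(2A\theta_m/\epsilon)+H)$ bits.

- If $m<\min(d,n)$, apply Proposition 5.1 with $m+1$.
- If $m=d$, apply Proposition 4.1.
- If $m=n<d$ and $A\theta_n\le1$, Proposition 5.1 gives distortion $1+A\theta_n$ with $O(n^2+H)$ bits. Refine each distance with $O(\log(2A\theta_n/\epsilon))$ further bits.
- If $m=n<d$ and $A\theta_n>1$, embed the metric isometrically into $\ell_\infty^n$ and apply Proposition 4.1. ∎

## 6 Large Distortion

We prove the upper bound in Theorem 2.2. Only $m\le C^q\log2n$ contribute to $\psi(1/C)$. So by Theorem 2.1, there is an absolute constant $C'$ such that any subset of $X$ has a sketch of distortion 2 with $O(M^{C'}\log n+\log\log\Phi)$ bits per point. This suffices for $k<26$.

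For $k\ge26$, let $t=\lfloor k/26\rfloor$ and $N=\min(n,\lceil M^{C'}\rceil)$. Perform one step of Section 3.1 with $K=N$. Store a sketch of distortion 2 for $X_1$. For each point, store its parent and the distance to it, rounded up to a power of two. Since $|X_1|\le n/N$, this takes $O(H)$ bits.

**Long pairs.** Call a pair *long* if $\min(r(x),r(y))\le tD(x,y)$. The function $r$ is 1-Lipschitz, so the two distances to the parents sum to at most $(4t+2)D(x,y)$. The path through the parents thus gives an estimate of at most $2(8t+5)D(x,y)\le kD(x,y)$.

**Short pairs.** Apply the greedy spanner construction [ADD+93] to the remaining pairs. Scan them in nondecreasing order of length, and add a pair as an edge unless it is already joined by a path of at most $2t$ edges. With lengths rounded up to powers of two, this graph estimates every short pair within a factor $4t$. Its girth exceeds $2t+1$.

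Let $\Delta=\lceil N^{1/t}\rceil$, and suppose that some subgraph has minimum degree greater than $\Delta$. Let $x$ maximize $r$ in this subgraph. All its edges are shorter than $r(x)/t$. By the girth bound, at least $\Delta^t\ge N$ vertices are within $t$ edges of $x$, and so at distance less than $r(x)$. This contradicts the definition of $r(x)$.

The graph therefore has at most $\Delta n$ edges, and takes $O(nM^{O(1/k)}\log n)$ bits. Neither estimate is ever below $D(x,y)$, so we return the smaller one. ∎

## 7 Lower Bounds

We use the standard volume bounds. In an $s$-dimensional normed space, a maximal $\delta$-separated subset of a ball of radius $r$ has between $(r/\delta)^s$ and $(1+2r/\delta)^s$ points. In particular, up to $n$ configurations of radius at most $r$, with $r\ge1$, can be placed in $\ell_p^d$ at mutual distance at least 1 and with total diameter $O(rn^{1/d})$.

**Lemma 7.1.** *If $2\le k\le n$ and $\Phi\ge Ckn^{1/d}$, then $b_k=\Omega(H)$.*

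*Proof.* Place $\lfloor n/2\rfloor$ pairs of points, each of length 1, at mutual distance greater than $k$. A sketch reveals which labels are paired, so it needs $\Omega(n\log n)$ bits. This suffices when $\log\Phi\le n^4$.

Otherwise, as in [IW17], use points on a line: $0$ and $n(4k)^{t_i}+i$ for $1\le i<n$, with arbitrary integers $1\le t_i\le\sqrt{\log\Phi}$. The distances lie in $[1,\Phi]$, and a sketch reveals every $t_i$. ∎

Since $b_{1+\epsilon}\ge b_2$, the next lemma completes the proof of Theorem 2.1.

**Lemma 7.2.** *If $m\le\min(d,n)$ and $\Phi\ge Cn^{1/d}$, then $b_{1+\epsilon}=\Omega\big(nm\log(\theta_m/400\epsilon)\big)$.*

*Proof.* Assume $400\epsilon<\theta_m$. If $m<88$, use $\lfloor n/2\rfloor$ pairs of points. The length of each pair can be any of at least $1/(3\epsilon)$ distinguishable values in $[1,2]$.

For $m\ge88$, let $n'=\min(n,2^m)$, $\Lambda=\min(m,L_m)$ and $s=\lceil\Lambda/88\rceil$. Let $t$ be the largest power of two with $st\le m/44$. Then
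$$st\ge m/88,\qquad t^{-1/q}\ge\theta_m/2,\qquad t\,11^s\le\tfrac m4\,2^{\Lambda/4}\le n'/2 .$$

We build a gadget of $n'$ points. At most $t11^s$ of them are fixed *anchors* in $\mathbb R^{st}$, of norm at most 5. Each of the others is chosen freely from a set $P$ in the unit ball of $\ell_p^{st}$.

To keep the points apart, each label also gets a fixed *tag* in $\lfloor m/2\rfloor$ further coordinates. The tags have norm at most $1/2$ and are $1/16$-separated. There are enough of them because $8^{\lfloor m/2\rfloor}\ge n'$.

Put $\delta=100\epsilon$. We will ensure that $|P|\ge(\theta_m/400\epsilon)^{st}$. We will also ensure that replacing a free point $x\in P$ by another $x'\in P$ changes its distance to some anchor by a factor greater than $1+\epsilon$. Then $\lfloor n/n'\rfloor$ gadgets, scaled by 16, contain at least $n/4$ free points, and a sketch determines all of them. This proves the lemma.

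*Case $p\ge2$.* Split the coordinates into $t$ blocks of size $s$. In each block, take as anchors a maximal 1-separated subset of the ball of radius 5. Let $P$ be the product over the blocks of maximal $\delta$-separated subsets of the balls of radius $t^{-1/p}$. Then $|P|\ge(t^{-1/p}/\delta)^{st}$.

Let $x,x'\in P$ differ on a block $B$. Order them so that $\|x'_{B^c}\|\ge\|x_{B^c}\|$. Let $e$ be the unit vector in the direction of $x_B-x'_B$, and let $y$ be an anchor of $B$ within distance 1 of $x_B+4e$.

The convex function $\tau\mapsto\|y-x_B+\tau e\|$ is at most 1 at $\tau=-4$ and at least 3 at $\tau=0$. Its slope is thus at least $1/2$ for $\tau\ge0$. This gives $\|y-x'_B\|\ge\|y-x_B\|+\delta/2$.

For $x$, the coordinates outside $B$, including the tags, contribute a vector of norm $u\le2$. For $x'$ they contribute at least as much. The map $a\mapsto\|(a,u)\|$ has slope at least $1/2$ for $a\ge u$. So the distance to $y$ grows by at least $\delta/4$, starting from at most 7.

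*Case $p<2$.* Let $\Sigma$ be the set of sign vectors $h\otimes\sigma$, where $h$ is a row of a $t\times t$ Hadamard matrix and $\sigma\in\{\pm1\}^s$. The anchors are $y=2(st)^{-1/p}\varsigma$ for $\varsigma\in\Sigma$. For $x=(st)^{-1/p}\xi$ with $\xi\in[-1,1]^{st}$,
$$\|x+y\|^p-\|x-y\|^p=\frac{\langle\varsigma,v\rangle}{st},\qquad\text{where } v_i=(2+\xi_i)^p-(2-\xi_i)^p .$$
Every $v\in[-2,2]^{st}$ arises in this way.

The body $\{v:\max_{\varsigma\in\Sigma}\langle\varsigma,v\rangle<\delta st\}$ is the preimage of a product of $t$ cross-polytopes under a map of determinant $\pm t^{st/2}$. Its volume is
$$t^{-st/2}\big((2\delta st)^s/s!\big)^t\le(2e\delta\sqrt t)^{st}.$$
So we can choose $P$ with $|P|\ge(2\delta\sqrt t)^{-st}$, such that any two of its points satisfy $\langle\varsigma,v-v'\rangle\ge\delta st$ for some $\varsigma\in\Sigma$.

For one of the anchors $\pm y$, the $p$-th powers of the two distances then differ by at least $\delta/2$. Including the tags, both powers are at most 10. Their ratio is at least $1+5\epsilon>(1+\epsilon)^p$. ∎

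The last lemma, together with Lemma 7.1, completes the proof of Theorem 2.2.

**Lemma 7.3.** *If $2\le k\le n$ and $\Phi\ge Ckn^{1/d}$, then $b_k=\Omega(nM^{1/(Ck)}\log n)$.*

*Proof.* Let $C_1$ be a large absolute constant. Put $t=\lceil C_1k\rceil+1$, $\Delta=\lfloor M^{1/(2t+2)}\rfloor$ and $N=\Delta^{t+1}\le\sqrt M$. If $\Delta<2$, Lemma 7.1 suffices. So assume $\Delta\ge2$, in which case $M$ is large.

Take any $\Delta$ perfect matchings between two fixed disjoint sets of $n_1=\lfloor n/2\rfloor$ labels. Let $\rho$ be the shortest-path metric of their union, truncated at $t$. Every ball of radius less than $t$ has at most $N$ points.

We use a Fréchet embedding with random sets, as in [Mat96]. Take $d_1=\lceil C_2N\log n\rceil\le d$ independent sets $S_i$, each containing every label with probability $1/N$. Define
$$f(x)_i=(\log n)^{-1/p}\rho(x,S_i),$$
with $\rho(x,\emptyset)=t$.

For $x\ne y$, with probability at least $1/(4N)$ the set $S_i$ contains $x$ and misses the open ball of radius $\rho(x,y)$ around $y$. For a large constant $C_2$, Chernoff's bound gives an outcome in which this happens at least $\log n$ times for every pair. Since $N\le2^p$,
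$$\rho(x,y)\le\|f(x)-f(y)\|\le(2C_2N)^{1/p}\rho(x,y)\le C_1\rho(x,y),$$
where we take $C_1=4C_2$. These distances lie in $[1,\Phi]$.

Every matched pair receives an estimate below $t$. Each label has at most $N$ partners with such an estimate. So one sketch serves at most $N^{\Delta n_1}$ of the $(n_1!)^\Delta$ tuples of matchings. Since $N\le\sqrt n$,
$$b_k\ge\Delta n_1\log\frac{n_1}{eN}=\Omega(\Delta n\log n).\qquad∎$$
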